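\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Hofer}{\mathrm{Hofer}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Concave Hamiltonians and spectral diameter]{Concave Hamiltonians and the spectral diameter of negatively monotone manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

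\begin{abstract}
We give a short proof of Sun's theorem that the Hamiltonian group of a closed negatively monotone manifold with an incompressible heavy Lagrangian contains quasi-flats of every dimension. The proof is a linear interpolation between two Hamiltonians that are fiberwise concave near the Lagrangian. It needs no Reeb dynamics and no restriction on the dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The group $\Ham(M,\omega)$ of Hamiltonian diffeomorphisms of a closed symplectic manifold carries two basic conjugation invariant norms: the Hofer norm $\abs{\cdot}_\Hofer$ \cite{Hofer}, and the spectral norm $v$ of Schwarz \cite{Sc} and Oh \cite{Oh05}. One would like to know when they are unbounded, and when the group contains \textit{quasi-flats}, that is, quasi-isometric copies of $\RR^N$.

Sun \cite{Sun} found quasi-flats for a class of \textit{negatively monotone} manifolds, those with $c_1(TM)=\tau\omega$ on $\pi_2(M)$ for a constant $\tau<0$. Call a closed Lagrangian submanifold $L$ \textit{incompressible} when $\pi_1(L)$ injects into $\pi_1(M)$. \textit{Heaviness} is the rigidity property of Entov-Polterovich \cite{EP09} recalled in Section \ref{sec:si}. The purpose of this article is a short proof of the following.

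\begin{theorem}\label{t:main}
Suppose that a closed negatively monotone symplectic manifold $(M^{2n},\omega)$, $n\geq 1$, contains an incompressible heavy Lagrangian. Then for every $N\geq 1$ there is a group homomorphism $I:\RR^N\to\Ham(M,\omega)$ such that
$$
\abs{x}_\infty\leq v(I(x))=\abs{I(x)}_\Hofer\leq 2\abs{x}_\infty \quad \text{for all } x\in\RR^N.
$$
\end{theorem}

For $n\geq 3$ these bounds are \cite[Theorem 1.1]{Sun}. Feng-Zhang \cite[Section 1.3]{FZ} noted that Sun's technical result \cite[Theorem 3.4]{Sun} also yields quasi-flats in low dimensions, and with $\RR^N$ replaced by $C_c^\infty((0,1))$. Our argument gives both extensions directly, so what is new here is the proof and not the statement. For positively monotone manifolds, see the recent work of Jo-Kang \cite{JK}.

\subsection{Boundaries of Weinstein neighborhoods}

As in \cite{Sun}, the quasi-flats come from a family of heavy hypersurfaces. Identify a Weinstein neighborhood $U$ of $L$ with $\{(q,p)\in T^*L:\abs{p}<1\}$ for some Riemannian metric on $L$. To construct the family we only need that
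\begin{equation}\label{eq:condition}
\omega(\pi_2(M)) \text{ is discrete,}\quad\text{and}\quad c_1(TM)(B)<0\ \Rightarrow\ \omega(B)>0 \quad \text{for all } B\in\pi_2(M).
\end{equation}
Negatively monotone manifolds satisfy both conditions, the first because $\omega(\pi_2(M))\subset\tau^{-1}\ZZ$.

\begin{theorem}\label{t:boundary}
Let $(M,\omega)$ be closed and satisfy \eqref{eq:condition}, and let $L\subset M$ be an incompressible heavy Lagrangian. Then the hypersurface $\{\abs{p}=a\}\subset U$ is heavy for every $a\in(0,1)$.
\end{theorem}

This is \cite[Theorem 1.7]{Sun} when $n\geq 3$. The proof there chooses a metric with non-degenerate closed geodesics, and glues radial profiles with concave, linear and convex parts to Morse functions. It then breaks the $S^1$-symmetry of the orbits, compares their indices with those of Reeb orbits and geodesics, and raises the Hamiltonian in small steps through non-degenerate functions of the same kind.

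We replace these constructions by one observation. Let $H$ be strictly concave on the fibers of $D=\{\abs{p}\leq a\}$, and constant on $L$ and on $\partial D$. By concavity, an orbit capped inside $D$ has action at least $H|_L$ and degree at least $n$. Recapping it to degree zero strictly increases its action. But heaviness of $L$ says that the spectral invariant $c(1,H)$ is at most $H|_L$, so no orbit in $D$ can carry it. Since concavity survives linear interpolation, we may flatten $H$ over $D$ without changing $c(1,H)$. This transfers heaviness from $L$ to $\partial D$.

\begin{remark}
Several ingredients are borrowed. Deforming a Hamiltonian while index and action estimates keep the moving orbits away from the spectral invariant is the method of Seyfaddini \cite{Sey}, Ishikawa \cite{Ish}, Tanny \cite{T} and Sun \cite{Sun}. The last three use the sign of recapping in negatively monotone manifolds as we do. Lemma \ref{l:index} is a weak form of the classical relation between Maslov and Morse indices \cite{Du,Weber}, which we prove by a Sturm comparison in the spirit of \cite{Arnold}. The deduction of Theorem \ref{t:main} from Theorem \ref{t:boundary} follows \cite{Sun,FZ}. Our contribution is the use of Hamiltonians that are concave on the whole disk bundle. This relies on the cotangent fibers, so it does not cover the more general Liouville domains of \cite[Theorem 3.4]{Sun}.
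\end{remark}

\section{Floer theory background}

We collect the standard facts that we use. Coefficients are in $\QQ$, and signs are those of \cite{Sun}. Replacing $H$ by $-H$ and reversing the sign of the action gives the homological conventions of \cite{K}.

\subsection{Hamiltonian Floer theory}

For $H:\RR/\ZZ\times M\to\RR$, define $X_H$ by $\omega(X_H,\cdot)=dH$ and let $\phi_H^t$ be its flow. A one-periodic orbit $\gamma$ with a capping disk $u$ has action
$$
\cA_H([\gamma,u])=\int_0^1 H(t,\gamma(t))\,dt+\int u^*\omega .
$$
The set $\Spec(H)$ of all such actions has measure zero in $\RR$, for any smooth $H$ \cite[Lemma 2.2]{Oh02}.

Let $Q=(Q_t)$ be a one-periodic family of quadratic Hamiltonians on $\RR^{2n}$ which is non-degenerate, meaning that $1$ is not an eigenvalue of its time-one map. Write $\deg Q=n+CZ(Q)$, where $CZ$ is the Conley-Zehnder index of the flow. The sign is fixed by requiring that $\deg Q$ be the Morse index when $Q$ is small and autonomous. The degree is constant under deformations through non-degenerate families, and it has the comparison property
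\begin{equation}\label{eq:sturm}
Q'_t-Q_t \text{ is positive definite for all } t\quad\Longrightarrow\quad \deg Q\geq\deg Q'.
\end{equation}
Indeed, $\deg Q-\deg Q'$ is the spectral flow of the Hessians of the action along the segment from $Q$ to $Q'$, and all crossing forms on this segment are positive definite; see \cite{RS} and \cite[Sections 2.4--2.5]{Salamon}.

For a non-degenerate capped orbit we set $\deg([\gamma,u])=\deg Q$, where $Q$ generates the linearized flow along $\gamma$ in a symplectic trivialization of $u^*TM$. Attaching a sphere $B\in\pi_2(M)$ to the capping gives
\begin{equation}\label{eq:recap}
\begin{split}
\deg([\gamma,u+B])&=\deg([\gamma,u])+2c_1(TM)(B),\\
\cA_H([\gamma,u+B])&=\cA_H([\gamma,u])+\omega(B).
\end{split}
\end{equation}

\subsection{Spectral invariants}\label{sec:si}

Let $c(1,H)$ denote the spectral invariant of the unit $1\in QH^0(M)$; see \cite{Sc,Oh05,FOOO}. It satisfies $c(1,0)=0$ and has the following properties.
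\begin{enumerate}
\item (Lipschitz property) $\int_0^1\min_M(H-G)\,dt\leq c(1,H)-c(1,G)\leq\int_0^1\max_M(H-G)\,dt$. Thus $c(1,H)$ is monotone and $C^0$-continuous in $H$.
\item (Spectrality) If $H$ is non-degenerate and $\omega(\pi_2(M))$ is discrete, then $c(1,H)$ is the action of a capped orbit of degree zero.
\end{enumerate}

\begin{definition}
A compact set $K\subset M$ is \textit{heavy} if $c(1,H)\leq\max_K H$ for all $H\in C^\infty(M)$.
\end{definition}

The usual definition \cite{EP09,Sun} imposes this bound on $\mu(H)=\lim_{k\to\infty} c(1,kH)/k$. The two agree: the triangle inequality for spectral invariants gives $c(1,H)\leq\mu(H)$, and for the converse one applies our definition to $kH$.

Finally, put $V(H)=-c(1,H)-c(1,\bar H)$, where $\bar H(t,x)=-H(t,\phi^t_H(x))$. The two norms are
$$
v(\phi)=\inf_{\phi^1_H=\phi}V(H),\qquad \abs{\phi}_\Hofer=\inf_{\phi^1_H=\phi}\int_0^1\big(\max_M H-\min_M H\big)\,dt,
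$$
and $v\leq\abs{\cdot}_\Hofer$ by the Lipschitz property. Like \cite{Sun}, we pass from $V$ to $v$ by the following known result; see also \cite{Sc} for the aspherical case and \cite[Lemma 3.2]{McDuff}.

\begin{theorem}[Theorem 6 in \cite{K}]\label{t:descent}
If $(M,\omega)$ is closed and negatively monotone, then $v(\phi^1_H)=V(H)$ for every Hamiltonian $H$.
\end{theorem}

\section{Fiberwise concave Hamiltonians}

Throughout this section $M$, $L$ and $U$ are as in Theorem \ref{t:boundary}. On $U$ we have $\omega=d(p\,dq)$. We write $\partial_pH$ and $\partial_p^2H$ for the differential and the Hessian of $H$ along the cotangent fibers. These are intrinsic, since the fibers are vector spaces.

\begin{lemma}\label{l:index}
Let $\gamma$ be a non-degenerate one-periodic orbit of a time-dependent Hamiltonian $G$, with a capping $w$ contained in $U$. If $\partial_p^2G_t$ is negative definite at $\gamma(t)$ for all $t$, then $\deg([\gamma,w])\geq n$.
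\end{lemma}

\begin{proof}
The tangent spaces to the fibers form a Lagrangian subbundle of $w^*TM$, which is trivial because the base is a disk. So we can trivialize $w^*TM$ symplectically in such a way that this subbundle becomes the plane $P=\{q=0\}$ in $(\RR^{2n},\omega_0)$. Let $Q_t$ generate the linearized flow in this trivialization.

We claim that $Q_t$ is negative definite on $P$. Near a given time, a chart of $L$ induces canonical coordinates around $\gamma(t)$, in which the linearized flow is generated by $\frac12\Hess G_t$. The change from the coordinate frame to our trivialization is a path $\Psi_t$ of symplectic matrices preserving $P$. Hence
$$
Q_t(\xi)=\tfrac12\Hess G_t(\Psi_t^{-1}\xi,\Psi_t^{-1}\xi)+\tfrac12\,\omega_0(\dot\Psi_t\Psi_t^{-1}\xi,\xi).
$$
For $0\neq\xi\in P$ the first term is negative by hypothesis. The second vanishes, because $\dot\Psi_t\Psi_t^{-1}\xi$ also lies in the Lagrangian $P$. This proves the claim.

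By compactness there are $\delta,b>0$ with $Q_t(q,p)\leq-2\delta\abs{p}^2+b\abs{q}\abs{p}+b\abs{q}^2$ for all $t$. So for large $R$ the form
$$
Q'(q,p)=R\abs{q}^2-\delta\abs{p}^2
$$
makes $Q'-Q_t$ positive definite. The flow of $Q'$ is hyperbolic, so $sQ'$ is non-degenerate for all $s>0$. Taking $s$ small shows that $\deg Q'$ is the Morse index of $Q'$, which is $n$. Now apply \eqref{eq:sturm}.
\end{proof}

Fix $a\in(0,1)$ and let $D=\{\abs{p}\leq a\}$.

\begin{lemma}\label{l:outside}
Let $H\in C^\infty(M)$ be constant on $L$ and constant on $\partial D$, with $\partial_p^2H$ negative definite at every point of $D$. Then $c(1,H)$ is the action of a capped orbit $[\gamma,u]$ of $H$ with $\gamma\subset M-D$.
\end{lemma}

\begin{proof}
Choose non-degenerate Hamiltonians $G_k$ converging to $H$ in $C^\infty$. By spectrality there are capped orbits $[\gamma_k,u_k]$ of $G_k$ with degree zero and action $c(1,G_k)$. By Arzel\`a-Ascoli we may assume that $\gamma_k$ converges in $C^1$ to a contractible one-periodic orbit $\gamma$ of $H$. Since $H$ is constant on $\partial D$, its flow preserves $D$, and $\gamma$ lies either in $D$ or in $M-D$.

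Choose a capping $w$ of $\gamma$. If $\gamma\subset D$, incompressibility lets us choose $w$ inside $D$. Adding a thin annulus to $w$ gives a capping $w_k$ of $\gamma_k$, and $[\gamma_k,u_k]=[\gamma_k,w_k+B_k]$ for some $B_k\in\pi_2(M)$. Then
$$
\omega(B_k)=c(1,G_k)-\cA_{G_k}([\gamma_k,w_k])\longrightarrow c(1,H)-\cA_H([\gamma,w]).
$$
As $\omega(\pi_2(M))$ is discrete, for all large $k$ we have
\begin{equation}\label{eq:carrier}
c(1,H)=\cA_H([\gamma,w])+\omega(B_k)=\cA_H([\gamma,w+B_k]).
\end{equation}

It remains to exclude the case $\gamma\subset D$. In that case Lemma \ref{l:index} applies to $[\gamma_k,w_k]$ for large $k$, so \eqref{eq:recap} gives
$$
2c_1(TM)(B_k)=-\deg([\gamma_k,w_k])\leq-n<0 .
$$
Hence $\omega(B_k)>0$ by \eqref{eq:condition}. Next, $\dot q=-\partial_pH$ along $\gamma=(q,p)$, and a concave function lies below its tangent planes. With Stokes' theorem this gives
$$
\cA_H([\gamma,w])=\int_0^1\big(H(q,p)-p\cdot\partial_pH(q,p)\big)\,dt\ \geq\ \int_0^1H(q,0)\,dt=H|_L .
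$$
So $c(1,H)>H|_L$ by \eqref{eq:carrier}, which contradicts the heaviness of $L$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[yscale=0.7]
\draw[->] (0,0)--(7,0) node[right] {$\abs{p}$};
\draw[dotted] (0,0)--(0,5);
\draw[dotted] (4,0)--(4,1.5)--(0,1.5);
\node[below] at (0,0) {$0$};
\node[below] at (4,0) {$a$};
\node[left] at (0,1.5) {$m$};
\draw[domain=0:4.2,smooth] plot (\x,{4.7-0.2*\x*\x});
\draw (0,2.1) .. controls (2.5,2.1) and (3.65,2.04) .. (3.85,1.7355);
\draw (4.2,1.172) .. controls (4.8,0.16) and (5.4,2.8) .. (6.5,2.4);
\node at (2.5,4.2) {$H_1$};
\node at (1.2,2.55) {$H_0$};
\end{tikzpicture}
\caption{Flattening a concave Hamiltonian over $D$.}\label{fig:Ham}
\end{figure}

\begin{proof}[Proof of Theorem \ref{t:boundary}]
Let $F\in C^\infty(M)$, $m>\max_{\partial D}F$ and $\epsilon>0$. It suffices to show that $c(1,F)\leq m+\epsilon$.

Put $\rho=a^2-\abs{p}^2$. Near $\partial D$ we have $F<m$, and on the rest of $D$ the function $\rho$ has a positive lower bound. So $m+C\rho>F$ on $D$ for a large constant $C>0$. Using a cut-off function, choose $H_1\in C^\infty(M)$ with
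$$
H_1\geq F \text{ on } M,\qquad H_1=m+C\rho \text{ on } D.
$$
Next choose a smooth $h:[0,a^2]\to[0,\epsilon]$ with $h'>0$, $h''\leq0$, and $h(r)=Cr$ near $r=0$. For this, integrate a positive non-increasing function which equals $C$ near $0$ and has integral less than $\epsilon$. Define $H_0\in C^\infty(M)$ by
$$
H_0=m+h(\rho) \text{ on } D,\qquad H_0=H_1 \text{ on } M-D;
$$
see Figure \ref{fig:Ham}. On $D$, the Hessian $\partial_p^2H_0=h'(\rho)\,\partial_p^2\rho+h''(\rho)\,\partial_p\rho\otimes\partial_p\rho$ is negative definite, and so is $\partial_p^2H_1$.

Thus Lemma \ref{l:outside} applies to $H_s=(1-s)H_0+sH_1$ for every $s\in[0,1]$. These functions all agree with $H_0$ on the open set $M-D$, so the lemma gives $c(1,H_s)\in\Spec(H_0)$. A continuous function of $s$ with values in a set of measure zero is constant. Together with monotonicity and the heaviness of $L$, this yields
\[
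c(1,F)\leq c(1,H_1)=c(1,H_0)\leq H_0|_L\leq m+\epsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $f\in C_c^\infty((0,1))$, let $H_f$ be the function $f(\abs{p})$ on $U$, extended by zero to $M$. These functions Poisson commute, so $f\mapsto\phi_f:=\phi^1_{H_f}$ is a group homomorphism. By Theorem \ref{t:boundary}, $c(1,\pm H_f)\leq\pm f(a)$ for every $a\in(0,1)$. Since $\bar H_f=-H_f$, we get $V(H_f)\geq\max f-\min f$. Theorem \ref{t:descent} now gives
$$
\max f-\min f\leq V(H_f)=v(\phi_f)\leq\abs{\phi_f}_\Hofer\leq\max f-\min f,
$$
so equality holds throughout.

Choose $f_1,\dots,f_N\in C_c^\infty((0,1))$ with disjoint supports, $f_i\geq0$ and $\max f_i=1$. Set $I(x)=\phi_f$ for $f=\sum x_if_i$. Then
$$
v(I(x))=\abs{I(x)}_\Hofer=\max(0,x_1,\dots,x_N)-\min(0,x_1,\dots,x_N),
$$
which lies between $\abs{x}_\infty$ and $2\abs{x}_\infty$.
\end{proof}

\end{document}
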